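\documentclass[a4paper,11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=27mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{notation}{Notation}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eb}{\bar e}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fe}{\mathfrak e}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fj}{\mathfrak j}
\newcommand{\V}{\mathcal V}
\newcommand{\cE}{\mathcal E}
\newcommand{\cP}{\mathcal P}
\newcommand{\cB}{\mathcal B}

\title{Nondegeneracy of ground states and the exact number of positive solutions for the Sobolev-critical double-power scalar field equation in three dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

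\begin{abstract}
We study $-\Delta u+\omega u=u^{p}+u^{5}$ in $\R^{3}$ for every $1<p<3$ and every $\omega>0$. We prove that a ground state is unique and nondegenerate whenever it exists. More generally, there is $\omega_{*}>0$ such that the equation has exactly two, one or no positive radial solutions according as $\omega<\omega_{*}$, $\omega=\omega_{*}$ or $\omega>\omega_{*}$. Only the solution at $\omega_{*}$ is degenerate. This picture was known for small $\omega$ and for $p$ close to $3$. The main step is to show that the curve of solutions turns in the same direction at every degenerate point.
\end{abstract}

\noindent{\bf Mathematics Subject Classification}~35J61, 35B09, 35B32, 35B33, 35Q55

\section{Introduction}

This paper concerns the equation
\begin{equation}\label{eq}
-\Delta u+\omega u-|u|^{4}u-|u|^{p-1}u=0,\qquad u\in H^{1}(\R^{3}),
\end{equation}
with $\omega>0$ and $1<p<5$. Akahori and Murata \cite{AM2} proved that the ground states of $-\Delta u+\omega u=|u|^{\frac{4}{d-2}}u+g(u)$, $d=3,4$, are nondegenerate once $\omega$ is large. For \eqref{eq}, their hypotheses on $g$ require $3<p<5$. Our purpose is to obtain nondegeneracy for \eqref{eq} with no restriction on the frequency or the exponent, and to count all positive solutions.

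Other high-frequency results are in \cite{AIIKN,AM1}. Recently, uniqueness and nondegeneracy at all frequencies were proved for sums of powers by Liu, Liu, Song and Zou \cite{LLSZ} when $d\ge5$, and by Song and Zou \cite{SZ2} when $d=3$ and all powers are at least cubic. The latter result settles \eqref{eq} for $3\le p<5$.

The range $1<p<3$ is different, as was observed numerically by D\'avila, del Pino and Guerra \cite{DPG}. Ground states exist for small $\omega$ but not for large $\omega$ \cite{AIKN,WW}, and there are at least two positive solutions for small $\omega$ \cite{WW}. Akahori, Ibrahim, Kikuchi, Shibata and Wei \cite{AIKSW} showed that for small $\omega$ there are exactly two, both nondegenerate. The work closest to ours is \cite{SZ2}. It shows that the positive radial solutions form one curve, on which the frequency attains a maximum, and it determines their exact number when $p$ is sufficiently close to $3$ (Theorem 1.5 there). In particular, a degenerate solution exists for each $1<p<3$. Hence no argument proving the nondegeneracy of all positive solutions can work in this range. Moreover, for a fixed $p$, there is no small parameter with which to analyze the degenerate solutions.

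As in \cite{AM2}, a \emph{ground state} is a minimizer of
\[
\mathcal S_{\omega}(u):=\frac12\|\nabla u\|_{L^{2}}^{2}+\frac{\omega}{2}\|u\|_{L^{2}}^{2}-\frac16\|u\|_{L^{6}}^{6}-\frac1{p+1}\|u\|_{L^{p+1}}^{p+1}
\]
among all $u\neq0$ with $\mathcal N_{\omega}(u):=\mathcal S_{\omega}'(u)u=0$. Up to a constant phase, it is a positive solution. Up to a translation, a positive solution is a function of $r=|x|$ with $u_{r}<0$ for $r>0$ \cite{GNN}. We always make these normalizations.

\begin{notation}
Put $f(t):=t^{p}+t^{5}$. For a positive solution $u$, let $L_{u}:=-\Delta+\omega-f'(u)$, acting on real-valued functions. The \emph{Morse index} of $u$ is the number of negative eigenvalues of $L_{u}$. We call $u$ \emph{nondegenerate} if
$\operatorname{Ker}L_{u}=\operatorname{span}\{\partial_{1}u,\partial_{2}u,\partial_{3}u\}$.
\end{notation}

Our first result is about ground states.

\begin{theorem}\label{thm1}
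Let $1<p<3$ and $\omega>0$. Then every ground state of \eqref{eq} is nondegenerate.
\end{theorem}

The second one describes all positive solutions.

\begin{theorem}\label{thm2}
For every $1<p<3$ there is $\omega_{*}>0$ with the following properties.
\begin{enumerate}
\item[(i)] If $0<\omega<\omega_{*}$, then \eqref{eq} has exactly two positive radial solutions $u_{\omega}^{-}$ and $u_{\omega}^{+}$, labelled so that $u_{\omega}^{-}(0)<u_{\omega}^{+}(0)$. Both are nondegenerate, and their Morse indices are one and two, respectively.
\item[(ii)] If $\omega=\omega_{*}$, then \eqref{eq} has exactly one positive radial solution. It is degenerate and has Morse index one.
\item[(iii)] If $\omega>\omega_{*}$, then \eqref{eq} has no positive solution.
\item[(iv)] If a ground state exists, then $\omega<\omega_{*}$ and the ground state is $u_{\omega}^{-}$.
\end{enumerate}
\end{theorem}

\begin{remark}
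Together with \cite[Theorem 1.2]{SZ2}, this shows that for all $1<p<5$ and $\omega>0$, the ground state of \eqref{eq} is unique and nondegenerate whenever it exists. We do not treat the general perturbations $g$ of \cite{AM2}, nor $d=4$.
\end{remark}

Both theorems rest on one inequality.

\begin{proposition}\label{key}
Let $1<p<3$, and let $u$ be a positive radial solution of \eqref{eq}. Suppose that $\phi\in\operatorname{Ker}L_{u}$ is radial, $\phi(0)=1$, and $\phi$ has exactly one zero in $(0,\infty)$. Then
\[
I:=\int_{0}^{\infty}f''(u)\phi^{3}r^{2}\,dr>0 .
\]
\end{proposition}

\begin{remark}
The proofs of Proposition \ref{key} and Theorem \ref{thm1} use only classical facts. For Theorem \ref{thm2} we also use the global parametrization of \cite{SZ2}, quoted as Proposition \ref{SZ}.
\end{remark}

Reading the direction of a fold from such a cubic integral is a standard route to exact multiplicity \cite{CR,KLO,OS}. The difficulty here is that $\phi$ changes sign, and that the integral vanishes for the Aubin--Talenti function and its scaling mode. We compare neighboring solutions at equal heights, as in \cite{PS}, and follow the curvature of a normalized Pohozaev function $Z$ across the family of shooting solutions. Near the origin we control this curvature through the derivative of $\log Z$ along the critical scaling. We show that the curvature becomes negative and then stays negative. Its behavior at infinity gives the sign of $I$.

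Section \ref{pre} introduces the variables. Section \ref{prof} proves inequalities valid for every positive solution. Section \ref{var} derives the equations for the first and second variations. Proposition \ref{key}, Theorem \ref{thm1} and Theorem \ref{thm2} are proved in Sections \ref{pkey}, \ref{p1} and \ref{p2}.

\section{Preliminaries}\label{pre}

From now on, $1<p<3$, and $u$ is a positive radial solution of \eqref{eq}.

\begin{notation}\label{not}
\begin{enumerate}
\item Put $k:=\sqrt{\omega}$, $\gamma:=\frac{3-p}{2}\in(0,1)$ and $\alpha:=1+\gamma$.
\item Define the following increasing functions of $u$:
\begin{gather*}
\fh:=\frac{u^{4}}{3}+\frac{2u^{p-1}}{p+1}-\omega,\qquad
\fe:=\frac{5-p}{p+1}u^{p-1}-2\omega,\\
\fg:=\frac{(p-1)(5-p)}{2(p+1)}u^{p-1},\qquad
\fj:=2\fh-\fe=\frac23u^{4}+\frac{\fg}{\alpha}.
\end{gather*}
The operator $\frac u2\frac{d}{du}$ maps $\fh,\fe,\fg,\fj$ to $\fj,\ \fg,\ (1-\gamma)\fg,\ 2\fj-\fg$, respectively.
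\item Put $z:=-u_{r}/u$, $w:=r(z^{2}+\fh)$ and $Z:=w-z$. Then \eqref{eq} gives
\begin{equation}\label{zw}
z_{r}=z^{2}+\fh+\fj-\frac{2z}{r},\qquad w_{r}=\fh+2zw-3z^{2}.
\end{equation}
\item We shall see in Lemma \ref{basic} that $w>Z>0$. Put
\begin{gather*}
e:=\frac Zw,\qquad \eb:=1-e,\qquad y:=1-2e,\\
H:=\frac{\fh+Z^{2}}{w^{2}},\qquad E:=\frac{\fe+2Z^{2}}{w^{2}},\qquad G:=\frac{\fg}{w^{2}},\qquad J:=\frac{\fj}{w^{2}}=2H-E,\\
N:=E-2eH=\eb E-eJ,\qquad D_{0}:=1+2ey,\qquad D:=D_{0}+H,\qquad q:=\frac GE,\qquad n:=\frac NE .
\end{gather*}
The exponential function is always written $\exp$.
\item A dot denotes $w^{-1}\partial_{r}$.
\item $\cE$ stands for any function which is $O(\exp(-cr))$ as $r\to\infty$ for some $c>0$.
\end{enumerate}
\end{notation}

From \eqref{zw} we obtain
\begin{equation}\label{flow0}
\dot u=-\eb u,\qquad \dot w=(H-y^{2})w,\qquad \dot Z=Nw,
\end{equation}
and therefore
\begin{equation}\label{flow}
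\begin{aligned}
\dot e&=E-3eH+ey^{2},&
\dot H&=2E-2H(1+2e\eb+H),\\
\dot E&=2(y^{2}-H)E-2\eb G+4eN,\quad&
\dot J&=2(y^{2}-H)J+2\eb(G-2J),\\
\dot G&=2(y^{2}-H)G-2\eb(1-\gamma)G.
\end{aligned}
\end{equation}

The function $ru$ is a decaying solution of $v_{rr}=(k^{2}+\cE)v$. Hence $ru\exp(kr)$ has a positive limit, and $\zeta:=z-k-1/r$ and its derivatives are $\cE$. Note that
\begin{equation}\label{Zinf}
Z=k+(2kr+1)\zeta+r\zeta^{2}+r(\fh+\omega).
\end{equation}
Thus $w\to2k$, $e\to\frac12$ and $H,E,G,J\to0$ as $r\to\infty$. Also $J/G\to1/\alpha$ and $\dot G/G\to\gamma-1$. Integrating from infinity, we see that for a bounded function $Y$ and a constant $c$,
\begin{equation}\label{hop}
\dot Y=(1+o(1))Y-(c+o(1))G\quad\Longrightarrow\quad \frac YG\to\frac{c}{2-\gamma}\qquad(r\to\infty).
\end{equation}

\section{Properties of positive solutions}\label{prof}

\subsection{Basic properties}

The first lemma uses Pohozaev functions in the usual way. The functions $P_{1}$ and $P_{3}$ below also appear in \cite{SZ1}.

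\begin{lemma}\label{basic}
We have $\fe(u(0))>0$, and for all $r>0$,
\[
Z>0,\qquad 0<e<\tfrac12,\qquad E>0,\qquad \dot e<4e\eb^{2}.
\]
Consequently $H>0$, $D>1+H$ and $n<\eb$.
\end{lemma}

\begin{proof}
The functions $P_{1}:=r^{2}u^{2}Z$, $P_{2}:=r^{2}u^{2}(Z-r\fe/3)$ and $P_{3}:=r^{2}u^{2}(Z-z)$ vanish at $0$ and at $\infty$. Their derivatives in $r$ are
\[
r^{2}u^{2}\fe,\qquad \tfrac23r^{3}u^{2}z(\fe+\fg),\qquad r^{2}u^{2}(w/r-2\fj).
\]
Since $\fe$ and $\fe+\fg$ decrease strictly in $r$, we get $P_{1},P_{2}>0$ and $\fe(u(0))>0$. As $1/(rw)=y+H$, the inequality $P_{2}>0$ reads $E-2e^{2}<3e(y+H)$, which is $\dot e<4e\eb^{2}$.

Next, $(w/r)_{r}=2z(Z-z)/r$ and $\fj_{r}<0$. So $P_{3}$ has positive second derivative at every critical point where $P_{3}\ge0$. Hence $P_{3}<0$, that is, $e<\frac12$.

Finally, $(w^{2}E)^{\cdot}=w^{2}\{-2\eb G+4e(\eb E-eJ)\}$ is negative wherever $E\le0$. Since $w^{2}E\to0$ at infinity, $E>0$ everywhere.
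\end{proof}

\subsection{Key properties}

By \eqref{flow},
\begin{equation}\label{qdot}
\dot q=2\eb qT,\qquad T:=q-1+\gamma-2W,\qquad W:=\frac{en}{\eb}=e-\frac{e^{2}J}{\eb E}.
\end{equation}
Applying \eqref{hop} to $Y=E$, with $c=1+1/\alpha$, we find
\begin{equation}\label{qinf}
\lim_{r\to\infty}q=\frac{\alpha(2-\gamma)}{2+\gamma}>1-\frac{\gamma}{3},\qquad
\lim_{r\to\infty}\frac NG=\frac{\gamma}{\alpha(2-\gamma)}.
\end{equation}

\begin{lemma}\label{qup}
We have $q<\frac{3}{2\alpha}$. In particular, $G<\frac32E$ and $G^{2}<\frac32EJ$.
\end{lemma}

\begin{proof}
Recall that $J>G/\alpha$, and put $m:=\alpha+\frac3{2\alpha}$. Wherever $q\ge\frac3{2\alpha}$,
\[
\eb T>m-2-me+\frac{2m}{\alpha}e^{2}\ge m-2-\frac{m\alpha}{8}
=\frac{3(1-\gamma)^{3}+\gamma^{2}(1-\gamma)+2\gamma^{3}}{16\alpha}>0 .
\]
If there were such a point, $q$ would tend to infinity, contrary to \eqref{qinf}.
\end{proof}

\begin{lemma}\label{qlow}
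At each $r>0$, at least one of the following holds:
\[
\text{\rm(a)}\quad \dot q>0\ \text{ and }\ \eb q>2en;\qquad\qquad
\text{\rm(b)}\quad q>\max\{\tfrac23,\eb\}\ \text{ and }\ N>0 .
\]
Moreover,
\begin{equation}\label{GN}
G>2eN,\qquad 2\eb^{2}H>N .
\end{equation}
\end{lemma}

\begin{proof}
We first show that $\dot W>0$ at any point where $T=0$ and $q\le1-\gamma/3$. At such a point $\dot q=0$ and $\gamma\ge3W$. Put $t:=eJ/E$, so that $W=e(\eb-t)/\eb$ and $\alpha t>eq$. By \eqref{flow},
\[
\dot W=2e(\alpha t-eq)-\Lambda(t)\dot e,\qquad \Lambda(t):=\frac{2-e}{\eb^{2}}\,t-1,\qquad
\dot e=ey^{2}+\frac32E\Big(\frac23-e-t\Big).
\]
Let $t_{1}:=\eb^{2}/(2-e)$ and $t_{2}:=\frac23-e$. Then $t_{1}<t_{2}<\eb$.

If $t\le t_{1}$, then $\Lambda\le0<\dot e$, and so $\dot W>0$.

Let $t_{1}<t\le\eb$. From $q=1-\gamma+2W$ and $\gamma\ge3W$ we get
\[
\alpha t-eq\ge\Phi(t):=t-e+\frac{e(\eb-t)(3t+e)}{\eb}.
\]
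The function $\Phi$ is concave. At $t_{1},t_{2},\eb$, the values of $\Phi$ are $\frac{2y\eb}{(2-e)^{2}},\frac{2y}{3},y$, and those of $\Lambda$ are $0,\frac{y}{3\eb^{2}},\frac1{\eb}$. Hence $\Lambda\dot e<4e\eb^{2}\Lambda\le2e\Phi$ on $(t_{1},t_{2}]$ by Lemma \ref{basic}, and $\Lambda\dot e\le ey^{2}\Lambda<2e\Phi$ on $[t_{2},\eb]$. Again $\dot W>0$.

If $t>\eb$, then $\alpha t-eq>t-e$ and $\dot e\le ey^{2}$. Also $y^{2}\Lambda(t)<2(t-e)$, as is seen by comparing the values at $\eb$ and the slopes. Thus $\dot W>0$ in all cases.

It follows that the conditions $T\le0$ and $q<1-\gamma/3$, once they both hold, hold for all larger $r$. By \eqref{qinf} they never hold together. If $T>0$, we have (a). If $T\le0$, then $1-q\le\gamma/3\le W<e$, which gives (b).

The first inequality in \eqref{GN} is clear in case (a). In case (b) it follows from $2en<2e\eb<\frac23$. Since $2\eb H=J+N$, the second one is equivalent to $\eb J>eN$. In case (a) this follows from $J>G/2$. In case (b) we have $E<3J$, so $eN<e(3-4e)J\le\eb J$.
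\end{proof}

\section{Equations for the first and second variations}\label{var}

In this section and the next, $u$ and $\phi$ are as in Proposition \ref{key}. Put $\psi:=\phi/u$. Since $r\phi$ is also a decaying solution of an equation $v_{rr}=(k^{2}+\cE)v$, the function $\psi$ has a limit $\psi_{\infty}<0$, and its derivatives are $\cE$.

Let $U(r,a)$ be the regular radial solution of $-\Delta U+\omega U=f(U)$ with $U(0,a)=a$. Then $U=u$ and $U_{a}=\phi$ at $a=u(0)$. We extend Notation \ref{not} to $U$; the identities \eqref{zw}--\eqref{Zinf} remain valid. All these functions are real-analytic near each point $(r,u(0))$ with $r>0$. After differentiating, we always set $a=u(0)$. The derivative along the level sets of $U$ is
\[
\delta:=\partial_{a}+\xi\partial_{r},\qquad \xi:=-U_{a}/U_{r}.
\]
The quotient $\xi$ is also central in \cite{SZ1,SZ2}.

\begin{lemma}\label{coord}
We have $\delta w>0$ for all $r>0$. As $r\to\infty$, $\delta Z=\cE$ and $r^{2}\delta w\to-\psi_{\infty}/k$.
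\end{lemma}

\begin{proof}
The equations for $\phi$ and $u_{r}$ give $(r^{2}u_{r}^{2}\xi_{r})_{r}=-2u_{r}^{2}\xi$. The function $r^{2}u_{r}^{2}\xi_{r}$ vanishes at $0$ and at $\infty$, and $\xi$ changes sign once, from positive to negative. Hence $\xi_{r}<0$ and $\delta z=-z\xi_{r}>0$. The statements at infinity follow from $\xi=\psi/z$, $\zeta_{a}=-\psi_{r}$ and \eqref{Zinf}.

Since $\delta$ commutes with $z^{-1}\partial_{r}$, \eqref{zw} gives
\[
z^{-1}(\delta w)_{r}=2\delta w-(3+\fh/z^{2})\delta z<2\delta w .
\]
So if $\delta w\le0$ at some point, then $\delta w<0$ afterwards. This contradicts the behavior at infinity.
\end{proof}

Thus $(U,w)$ are local coordinates. In these coordinates, define the commuting vector fields
\[
\partial:=w\frac{\partial}{\partial w},\qquad \V:=-w\frac{\partial}{\partial w}-\frac U2\frac{\partial}{\partial U}.
\]
The second one generates the scaling which preserves $-\Delta U=U^{5}$.

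\begin{notation}
We put
\begin{gather*}
\sigma:=\frac{\partial Z}{w}=\frac{\delta Z}{\delta w},\qquad \rho:=\frac{\V Z}{w},\qquad \vartheta:=\frac{\rho}{e}=\V\log Z,\qquad \eta:=e-\sigma,\\
X:=q-\eb+2\sigma+\vartheta,\qquad \kappa:=\partial\sigma+2\sigma,\qquad \Theta:=\partial\vartheta .
\end{gather*}
Note that $w^{3}\kappa$ is the second derivative of $Z$ with respect to $1/w$ at fixed $U$.
\end{notation}

By \eqref{flow0}, every function $Y$ satisfies
\begin{equation}\label{split}
\dot Y=D\,\partial Y+2\eb\,\V Y;\qquad\text{in particular,}\quad N=D\sigma+2\eb\rho .
\end{equation}
The definitions give
\begin{equation}\label{rules}
\begin{gathered}
\partial e=-\eta,\qquad \partial H=2e\sigma-2H,\qquad \partial E=4e\sigma-2E,\qquad \partial G=-2G,\\
\V e=e+\rho,\qquad \V H=E+2e\rho,\qquad \V E=2E-G+4e\rho,\qquad \partial\rho=\V\sigma-\sigma-\rho .
\end{gathered}
\end{equation}
Differentiating \eqref{split}, we get
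\begin{equation}\label{comm}
(\partial Y)^{\cdot}=\partial\dot Y-(\partial D)\partial Y-2\eta\V Y,\qquad
(\V Y)^{\cdot}=\V\dot Y-(\V D)\partial Y+2(e+\rho)\V Y .
\end{equation}

\begin{lemma}\label{first}
The following identities hold:
\begin{align}
\dot\sigma&=S:=2H\eta-4e^{2}\sigma-(2-6e)\sigma^{2}-2(1-\sigma)\rho,\label{sdot}\\
\dot\rho&=yE-G-D_{1}\sigma+(1+2e-3H+2\rho)\rho,\label{rdot}\\
\dot\vartheta&=Q:=-\frac Ee(X+\eta)-2(1-4e)\sigma+\{6e-4e^{2}+2e\vartheta-(2-6e)\sigma\}\vartheta,\label{tdot}\\
\dot\eta&=-3H\eta+\Gamma(\sigma)+2(2-e-\sigma)\rho,\label{hdot}\\
\dot X&=\dot q-\frac EeX+\Sigma,\label{Xdot}
\end{align}
where
\begin{gather*}
D_{1}:=E+2e(1-4e)+(2-6e)\rho,\qquad \Gamma(\sigma):=ey^{2}+(1+2e)\sigma+(2-6e)\sigma^{2},\\
\Sigma:=\frac{(H+y^{2})\eta^{2}}{e}+2y(\sigma^{2}+e\vartheta)+2e(\vartheta+2\sigma)^{2}.
\end{gather*}
\end{lemma}

\begin{proof}
By \eqref{rules}, we have $\V D=D_{1}$, $\partial D=(2-6e)\sigma-2H-2e(1-4e)$, and
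\[
\partial N+N=4eH-E+(4e\eb-2H)\sigma,\qquad \V N-N=yE-G+(4e\eb-2H)\rho .
\]
Take $Y=Z$ in \eqref{comm}, and use \eqref{flow0} and $E=D\sigma+2\eb\rho+2eH$. This gives \eqref{sdot} and \eqref{rdot}. The other identities follow by combining these with the equation for $e$ in \eqref{flow}.
\end{proof}

For the second variation we write
\begin{equation}\label{Kdef}
\begin{gathered}
s:=\frac{\sigma}{e},\qquad \bar s:=1-s,\qquad \varpi:=1+ys,\qquad \nu:=\bar s\varpi(2+s),\qquad \beta:=e(3-2e),\\
\mu:=e\{3y+(3e-1)s\},\qquad K:=\frac{H-\varpi\vartheta+\mu s}{D}.
\end{gathered}
\end{equation}

\begin{lemma}\label{second}
We have
\begin{equation}\label{sec}
\kappa=2eK-\frac{2e\eb}{D}\Theta,\qquad \dot\kappa=C\kappa+F,\qquad \dot\Theta=C_{1}\Theta+\cP .
\end{equation}
Here
\begin{align*}
C&=1+6e-10e^{2}+H+2\rho-(8-12e)\sigma+2(H-e^{2})\eta/\eb,\\
C_{1}&=Q_{\vartheta}-2e\eb Q_{\sigma}/D-\partial D+\eta D/\eb,
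\end{align*}
with $Q$ regarded as a function of $(e,E,G,\sigma,\vartheta)$. The source terms are given by
\begin{align}
\frac{\eb^{2}}{2}F&=\eb^{3}\sigma(8\sigma-7e)-J(e-2\sigma+\sigma^{2})
-\sigma(H-e^{2})\{3\eb+e^{2}-(4-2e)\sigma+\sigma^{2}\},\label{F}\\
\frac{\eb}{e}\cP&=8\eb(\beta-y\vartheta)K+\nu H+As+B\vartheta-2\bar s\vartheta^{2}+\frac{\varpi EX}{e^{2}},\label{P}
\end{align}
where $A:=A_{0}+A_{1}s+A_{2}s^{2}$ and
\begin{gather*}
A_{0}:=11-46e+44e^{2}-16e^{3},\qquad A_{1}:=-2e+2e^{2}+8e^{3},\qquad A_{2}:=-y-2e^{3},\\
B:=4-6e+(12-42e+28e^{2})s+4es^{2}.
\end{gather*}
\end{lemma}

\begin{proof}
By \eqref{rules} and \eqref{split}, we have $e\Theta=\V\sigma-\sigma(1+\vartheta)$ and $2\eb\V\sigma=S-D(\kappa-2\sigma)$. Eliminating $\V\sigma$ gives the first identity. Taking $Y=\sigma$ and $Y=\vartheta$ in \eqref{comm}, we obtain
\[
\dot\kappa=\partial S+2S-(\partial D)(\kappa-2\sigma)-2\eta\V\sigma,\qquad
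\dot\Theta=\partial Q-(\partial D)\Theta-\frac{\eta}{\eb}(Q-D\Theta).
\]
Expand these by \eqref{rules}. In the first, insert $\partial\sigma=\kappa-2\sigma$ and $2\eb\rho=2\eb H-J-D\sigma$. In the second, insert $\partial\sigma=2eK-2\sigma-2e\eb\Theta/D$ and $E/e=D(2+s)-2D_{0}+2\eb\vartheta$, and replace the product $DK$ by $H-\varpi\vartheta+\mu s$. Collecting terms gives the stated formulas.
\end{proof}

\begin{lemma}\label{ends}
\begin{enumerate}
\item[(i)] As $r\to0$, we have $H\to\infty$, $e\to e_{0}\in(0,\frac12]$, $\vartheta\to\vartheta_{0}<1$, and
\[
X\to0,\qquad \Theta\to0,\qquad K\to1,\qquad C_{1}\to-\infty,\qquad
H\eta\to\tfrac25e_{0}(1-e_{0})(1+e_{0}+2\vartheta_{0}).
\]
\item[(ii)] As $r\to\infty$, we have $C\to1$ and
\[
\frac{\sigma}{G}\to-\frac{2(1-\gamma)}{\alpha(2-\gamma)^{2}}<0,\qquad
\frac{2\rho-E}{G}\to-\frac{\gamma^{2}}{\alpha(2-\gamma)^{2}}<0,\qquad \frac EJ\to\frac{2+\gamma}{2-\gamma}<3 .
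\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The function $U$ is smooth in $(r^{2},a)$, and $2\fh>\fe>0$ at $u(0)$. Hence $(U,w^{2})$ are smooth coordinates up to $r=0$. In them $e$ is smooth, and $e=\fe/(3\fh)+O(w^{2})$. So $\eta=-\partial e$ and $\Theta$ are $w^{2}$ times smooth functions, and
\[
\vartheta=\V\log e-1=1-q-3e+O(w^{2}).
\]
This gives the limits of $\vartheta$, $X$, $\Theta$ and $K$. Moreover $C_{1}=-E/e+2H+O(1)=-H+O(1)$. Finally, $\dot\eta=2H\eta+o(1)$ by \eqref{flow0}. Comparing with \eqref{hdot} and using $\Gamma(e)=2e(1-e^{2})$, we get the last limit.

(ii) Lemma \ref{coord} gives $\sigma\to0$. Hence $\rho\to0$, $C\to1$ and $D_{1}\to-1$. By \eqref{rdot}, \eqref{split} and \eqref{qinf}, we have $\dot\rho=(1+o(1))\rho-G+N+o(G)$. Then \eqref{hop} gives $\rho/G\to\frac{2-\gamma^{2}}{\alpha(2-\gamma)^{2}}$. The claims follow from \eqref{split} and \eqref{qinf}.
\end{proof}

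\section{Proof of Proposition \ref{key}}\label{pkey}

By Lemma \ref{ends}, $\sigma$ is positive near $0$ and negative near $\infty$. Let $r_{1}$ be its first zero. Note from \eqref{sdot} that
\begin{equation}\label{cross}
\dot\sigma=2e(H-\vartheta)=2eDK\qquad\text{wherever }\sigma=0 .
\end{equation}

\noindent{\bf Overview of the proof.} We prove six claims.

\smallskip
\noindent{\bf Claim 1.} Wherever $\sigma>0$, we have $\sigma<e$, $\vartheta>0$ and $X\ge0$.

\noindent{\bf Claim 2.} We have $\vartheta<1$ on $(0,r_{1}]$ and $H<1$ on $[r_{1},\infty)$.

\noindent{\bf Claim 3.} We have $\cP>0$ at every point of $(0,r_{1})$ where $K\ge0$.

\noindent{\bf Claim 4.} Wherever $\sigma<0$, we have $\cB:=2\rho-(1-\frac e4)E-4e^{3}J\le0$.

\noindent{\bf Claim 5.} We have $F<0$ on $(0,\infty)$.

\noindent{\bf Claim 6.} If $\kappa\to-\infty$ as $r\to\infty$, then $I>0$.

\medskip
\noindent{\bf Completion of the proof.} Since $K\to1$ as $r\to0$, \eqref{cross} shows that $K$ has a first zero $r_{0}\le r_{1}$. By Claim 3, $\dot\Theta>C_{1}\Theta$ on $(0,r_{0})$. As $\Theta\to0$ and $C_{1}<0$ near $0$, it follows that $\Theta>0$ near $0$, and hence on $(0,r_{0}]$. The first identity in \eqref{sec} now gives $\kappa(r_{0})<0$. By Claim 5, $\dot\kappa<C\kappa$. Since $C\to1$ and $w\to2k$, we conclude that $\kappa\to-\infty$. Claim 6 then gives $I>0$.

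\medskip
\noindent{\bf Proof of Claim 1.} Put $\hat\vartheta:=\max\{\vartheta,0\}$, and define $\hat\sigma$ by $N=D\hat\sigma+2e\eb\hat\vartheta$. A hat on $\eta,X,S,Q,\Sigma$ means that $(\sigma,\vartheta,\rho)$ is replaced by $(\hat\sigma,\hat\vartheta,e\hat\vartheta)$. The hats have no effect where $\vartheta\ge0$, and $\hat\Sigma\ge0$ everywhere.

Let $\lambda:=1-4e\eb/D\in(0,1)$. Then $\hat X=q-\eb+2N/D+\lambda\hat\vartheta$, so Lemma \ref{qlow} gives
\begin{equation}\label{Xq}
\hat X\le0\quad\Longrightarrow\quad\dot q>0 .
\end{equation}
Where $\vartheta<0$, we have $\hat\sigma=N/D$, and \eqref{flow} gives
\begin{align}
\dot{\hat\sigma}&=\hat S+\frac{2e\eb}{D}\hat Q,\qquad \hat Q=-\frac Ee(\hat X+\hat\eta)-2(1-4e)\hat\sigma,\label{neg1}\\
\dot{\hat X}&=\dot q-(1-\lambda)\frac Ee\hat X+\hat\Sigma+\lambda\Big\{\frac Ee\hat\eta+2(1-4e)\hat\sigma\Big\}.\label{neg2}
\end{align}
The zeros of $\vartheta$ are isolated, by analyticity. At these points, derivatives of hatted functions are understood as one-sided.

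By Lemma \ref{ends}, $H\hat\eta$ has a limit at $r=0$ which is at least $\frac25e_{0}(1-e_{0}^{2})>e_{0}/4$. Let $(0,r_{*})$ be the maximal interval on which
\begin{equation}\label{boot}
4(1+H)\hat\eta>e .
\end{equation}

\emph{Step 1.} We show that if $r\le r_{*}$, $\vartheta\le0$ and $\hat\sigma\ge0$, then
\begin{equation}\label{step1}
\frac Ee\big(\hat\eta+\max\{\hat X,0\}\big)+2(1-4e)\hat\sigma>0 .
\end{equation}
Suppose not. Then $e>\frac14$, $n>0$, and both $\hat\eta$ and $\hat\eta+\hat X$ are at most $2e(4e-1)n/D$. The bound on $\hat\eta$ and \eqref{boot} give $8\eb(4e-1)>1$, so $e>0.29$. Adding the two bounds gives
\[
q+3e-1\le4e(4e-1)n/D_{0}<4e-1 .
\]
Thus $q<\frac23$, and (a) of Lemma \ref{qlow} holds. Therefore
\[
\frac{2ey(3-2e)}{\eb D_{0}}\,n=\Big\{\frac{2e}{\eb}-\frac{4e(4e-1)}{D_{0}}\Big\}n<1-3e<0.13 .
\]
In particular $e<\frac13$. For $\frac14\le e\le\frac13$ we have $ey/\eb\ge\frac16$ and $D_{0}\le\frac54$, so the coefficient of $n$ exceeds $0.6$. Hence $n<\frac14$. Since $n>\hat\sigma/(\hat\sigma+2e)$, we obtain $\hat\eta>e/3>2e(4e-1)n/D$, a contradiction.

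\emph{Step 2.} We show that $\hat X\ge0$ for $r\le r_{*}$. The limit of $\hat X$ at $0$ is nonnegative, so it suffices to check that $\dot{\hat X}>0$ wherever $\hat X<0$. There $\dot q>0$ by \eqref{Xq}. If $\vartheta>0$, use \eqref{Xdot}. If $\vartheta<0$ and $\hat\sigma\ge0$, use \eqref{neg2} and \eqref{step1}. If $\vartheta<0$ and $\hat\sigma<0$, use \eqref{neg2} and
\[
\hat\Sigma\ge y^{2}\hat\eta^{2}/e\ge4y^{2}|\hat\sigma|\ge2\lambda(1-4e)|\hat\sigma| .
\]

\emph{Step 3.} We show that $r_{*}=\infty$. Otherwise $4(1+H)\hat\eta=e$ at $r_{*}$, and so $0<\hat\sigma<e$ there. If $\vartheta\le0$ there, then $\hat Q<0$ by Steps 1 and 2. Also $\Gamma(e)>\frac32e$ and $\Gamma'\le2$ on $[0,e]$. Hence \eqref{hdot} and \eqref{neg1} give $\dot{\hat\eta}>\frac32e-(3H+2)\hat\eta$. Using $\dot H>-3H(1+H)$ and $\dot e<4e$, we find at $r_{*}$ that
\[
\{4(1+H)\hat\eta-e\}^{\cdot}>6e(1+H)-(3H+2)e-3eH-4e=0 .
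\]
This contradicts the definition of $r_{*}$.

\emph{Step 4.} By Steps 1--3, $\dot\vartheta<0$ wherever $\vartheta=0$ and $\sigma>0$. Each component of $\{\sigma>0\}$ has a finite right endpoint, at which $\vartheta\ge H>0$ by \eqref{cross}. So $\vartheta>0$ on the whole component. There we may drop the hats, and the claim follows.

\medskip
\noindent{\bf Proof of Claim 2.} Suppose that $\vartheta=1$ and $\sigma\ge0$ at some point. Then $N=2e\eb+D\sigma$. By $E>N/\eb$ and \eqref{GN},
\[
\dot\vartheta=-\frac{(2e+\sigma)E+G}{e}+8e-4e^{2}+(14e-4)\sigma
<-\frac{2N}{\eb}-2N+8e-4e^{2}+3\sigma\le0 .
\]
Since $\vartheta_{0}<1$, we get $\vartheta<1$ on $(0,r_{1}]$. Then $H(r_{1})<1$ by \eqref{cross}. Finally, $E<2H$ gives $\dot H<0$ wherever $H=1$.

\medskip
\noindent{\bf Proof of Claim 3.} By Claims 1 and 2, we have $0<s,\vartheta<1$ and $X\ge0$. Also $0\le\mu\le\frac38$, so $0\le K<1$. In \eqref{P}, insert $H=DK+\varpi\vartheta-\mu s$, and use $\nu\ge2\bar s$ and $\nu\varpi\ge2\bar s+(1+4y)s\bar s$. This gives
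\begin{equation}\label{P2}
\frac{\eb}{e}\cP\ge\{8\eb(\beta-y\vartheta)+2\bar sD\}K+(A-\nu\mu)s+\{B+(1+4y)s\bar s\}\vartheta .
\end{equation}

\emph{The case $e\le\frac14$.} Here $A_{0}\ge2$, $A_{1}\ge-\frac12$, $A_{2}\ge-1$ and $\nu\mu\le\frac98(1-s^{2})$. Hence $A-\nu\mu>0$. Since $\mu\le y$, we have $D>1+\varpi\vartheta-ys\ge2\vartheta$. Therefore
\[
\frac{\eb}{e}\cP>\vartheta\{B+(4\bar s-8\eb y)K\}.
\]
The expression in braces is affine in $K$. It is positive at $K=0$. At $K=1$ it is at least $(18e-16e^{2})\bar s+(8-24e+12e^{2})s>0$. Thus $\cP>0$.

\emph{The case $e>\frac14$.} Here $y\vartheta<\beta\le2eD_{0}$. By \eqref{GN} and \eqref{split}, $H>e\vartheta/\eb+esD/(2\eb^{2})$. Hence
\[
K\ge\frac{es}{2\eb^{2}}-\frac{y(1+\eb s)\vartheta}{\eb D_{0}} .
\]
Using $4e\le1/\eb\le2$, we deduce
\[
8\eb(\beta-y\vartheta)K\ge(8e^{2}+16e^{3})s-y(16e+8es+4s)\vartheta .
\]
Insert this into \eqref{P2} and drop $2\bar sDK$. The coefficient of $\vartheta$ becomes
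\[
(4-22e+32e^{2})\bar s^{2}+(21-94e+108e^{2})s\bar s+(12-60e+76e^{2})s^{2}.
\]
It is positive, because the three quadratics in $e$ have negative discriminants. The remaining term is $s$ times
\[
1-3y+13y^{2}+A_{1}s+A_{2}s^{2}-\nu\mu .
\]
Since $y<\frac12$, we have $A_{1}+\frac32y^{2}=\frac12(1-3y)^{2}+y^{2}(\frac12-y)\ge0$. We also have $\nu\le\frac94(1-s^{2})$, $\mu\le\frac14(1+2y)$ and $A_{2}\ge-\frac9{16}(1+2y)$. So the last display is at least $\frac7{16}-\frac{33}{8}y+\frac{23}{2}y^{2}>0$. Thus $\cP>0$.

\medskip
\noindent{\bf Proof of Claim 4.} Put $\tau:=-\sigma$. By \eqref{split},
\begin{equation}\label{B}
\eb\cB=D\tau-e(1+4e^{2}\eb)J+\tfrac14e\eb E=D\tau+\tfrac12e\eb H-ecJ,
\end{equation}
where $c:=1+\eb(\frac14+4e^{2})\le\frac14(5+3e)$.

By Lemma \ref{ends}, $\cB<0$ for large $r$. If the claim fails, a component of $\{\tau>0,\ \cB>0\}$ therefore has a finite right endpoint. We work at this point. There $\tau\ge0$ and $\cB\ge0$, one of them vanishes, and $H<1$ by Claim 2.

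If $\tau=0$, then \eqref{B} gives $J\le E/4$. Hence $\dot\sigma=e(E+J)-2\rho\le\frac58E-\frac78E<0$, which is impossible. So $\cB=0$, and it suffices to show that $\dot{\cB}>0$. By \eqref{flow} and \eqref{rdot}, at $\cB=0$ we have
\begin{equation}\label{Bdot}
\dot{\cB}=l_{1}E+l_{2}J-2ecG+2\tau D_{1}+\Big(\frac34\eb+\frac{e^{2}}{16}\Big)E^{2}-l_{3}EJ+16e^{3}(1+e^{3})J^{2},
\end{equation}
where
\[
l_{1}:=1+\tfrac52e-\tfrac{13}{2}e^{2}+2e^{3},\quad
l_{2}:=e^{2}(4-e+72e^{2}-80e^{3}),\quad
l_{3}:=\tfrac12+\tfrac14e+12e^{2}y+2e^{4}.
\]

\emph{The case $e\le\frac14$.} Here $D_{1}>0$. Put $l:=1-\frac54e-\frac{35}{4}e^{2}>0$. By Lemma \ref{qup} and $J<2$, the first three terms in \eqref{Bdot} have a sum larger than $\frac J2(lE+l_{2}J)$. Moreover $l_{2}\ge e^{2}(4-e+52e^{2})$ and
\[
l_{3}-\tfrac12l\le e\big(\tfrac78+\tfrac{131}{8}e-\tfrac{47}{2}e^{2}\big)\le e(2+7e).
\]
Hence
\[
\dot{\cB}>\tfrac9{16}E^{2}-(2+7e)eEJ+\big(2+\tfrac{31}{2}e+26e^{2}\big)e^{2}J^{2}>0,
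\]
because $(2+7e)^{2}<\frac94(2+\frac{31}{2}e+26e^{2})$.

\emph{The case $e>\frac14$.} By \eqref{B}, $\tau\le\frac32eJ$. Also $D_{1}\ge-2e(4e-1)-2e^{3}J$. So
\[
2\tau D_{1}\ge-6e^{2}(4e-1)J-3e^{3}J^{2}.
\]
Lemma \ref{qup} gives $G\le\frac{E}{4e}+\frac32eJ$, and hence $2ecG\le\frac{13}{16}E+\frac{39}{8}e^{2}J$. By concavity, $l_{1}-\frac{13}{16}>\frac34y$ on $[\frac14,\frac12]$. Furthermore,
\[
l_{2}-6e^{2}(4e-1)-\tfrac{39}{8}e^{2}=e^{2}\big\{\tfrac58+3y+y(4e-1)(10e-\tfrac32)\big\}>\tfrac3{16}y .
\]
Therefore
\[
\dot{\cB}>\tfrac34y\big(E+\tfrac14J\big)+\tfrac34\eb E^{2}+13e^{3}J^{2}-l_{3}EJ .
\]
Since $\sqrt{EJ}\le H<1$, we have $E+\frac14J\ge EJ$. Since $e\eb\ge\frac3{16}$, we have $\frac34\eb E^{2}+13e^{3}J^{2}\ge2.7eEJ$. Thus
\[
\dot{\cB}>\big(\tfrac14+0.7e-12e^{2}y\big)EJ>0,
\]
where the last step uses $12e^{2}y\le\min\{\frac32e,\frac49\}$.

\medskip
\noindent{\bf Proof of Claim 5.} If $\sigma=0$, the claim is clear from \eqref{F}.

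Let $\sigma>0$. Inserting $J=2\eb(H-\rho)-D\sigma$ into \eqref{F}, we get
\begin{gather*}
\frac{\eb}{2}F=-(H-\rho)\{2e-(1+e)\sigma\}-\rho\sigma(3-e-2\sigma)+\sigma\Pi(\sigma),\\
\Pi(\sigma):=2e(10e-3-4e^{2})+(6-22e+6e^{2})\sigma+(1+3e)\sigma^{2}.
\end{gather*}
By Claim 1 and \eqref{GN}, we have $\sigma<e$, $\rho>0$ and $H-\rho>\sigma/(2\eb^{2})$. So it suffices to show that $2\eb^{2}\Pi(\sigma)<2e-(1+e)\sigma$ on $[0,e]$. This holds because $\Pi$ is convex, $\Pi(0)\le4e^{2}$ and $\Pi(e)=-e^{2}\eb$.

Let $\tau=-\sigma>0$, and put $c_{+}:=\frac14(5+3e)$. Claim 4 and \eqref{B} give $ec_{+}J\ge D\tau+\frac12e\eb H$. Hence $-\frac12ec_{+}\eb^{2}F\ge R(H)$, where
\begin{align*}
R(H):={}&\big\{(D_{0}+H)\tau+\tfrac12e\eb H\big\}(e+2\tau+\tau^{2})\\
&-ec_{+}\tau\big[\eb^{3}(8\tau+7e)+(H-e^{2})\{3\eb+e^{2}+(4-2e)\tau+\tau^{2}\}\big].
\end{align*}
The function $R$ is affine, and $0<H<1$ by Claim 2. So it is enough to check $R(0)>0$ and $R(1)>0$. Write $[m_{0},\dots,m_{d}]:=\sum_{i}m_{i}e^{i}y^{d-i}$. Using $1=y+2e$, we find
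\[
4(D_{0}-7c_{+}e\eb^{3})=[4,13,12,38,76,37]>0 .
\]
It follows that the coefficients of $\tau$, $\tau^{2}$ and $\tau^{3}$ in $R(0)$ are positive. Similarly,
\begin{align*}
R(1)={}&\frac{\eb}{2}(e-2\tau)^{2}+\frac{\eb}{4}[5,12,11,68,84]\,e\tau+\frac{\eb}{4}[8,38,70,92,62]\,\tau^{2}\\
&+\{1+D_{0}-ec_{+}(1-e^{2})\}\tau^{3}>0 .
\end{align*}

\medskip
\noindent{\bf Proof of Claim 6.} Put $M:=1+|I|(ru)^{-2}$ and $\psi_{2}:=\partial_{a}^{2}\log U=\psi U_{aa}/\phi-\psi^{2}$. The function $U_{aa}$ is regular at $0$ and solves $L_{u}U_{aa}=f''(u)\phi^{2}$. So for large $r$,
\[
r^{2}\phi^{2}(U_{aa}/\phi)_{r}=-\int_{0}^{r}f''(u)\phi^{3}t^{2}\,dt=-I+\cE r^{2}u^{2}.
\]
Hence $\psi_{2}=O(M)$ and $\zeta_{aa}=-(\psi_{2})_{r}=I/(\psi r^{2}u^{2})+\cE M$. Furthermore,
\[
\delta^{2}r=\delta\xi=O(M),\qquad
\delta^{2}\zeta=\zeta_{aa}+2\xi\zeta_{ar}+\xi^{2}\zeta_{rr}+\zeta_{r}\delta\xi=\zeta_{aa}+\cE M .
\]
By \eqref{Zinf}, $\delta^{2}Z=(2kr+1)\zeta_{aa}+\cE M$ and $\delta^{2}w=O(rM)$. Lemma \ref{coord} gives $\sigma=\cE$, and so
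\[
\kappa=\frac{w(\delta^{2}Z-\sigma\delta^{2}w)}{(\delta w)^{2}}+2\sigma
=\frac{w}{(\delta w)^{2}}\Big\{\frac{(2kr+1)I}{\psi r^{2}u^{2}}+\cE M\Big\}.
\]
Here $w/(\delta w)^{2}$ is of order $r^{4}$, and $\psi_{\infty}<0$. Thus $\kappa\to0$ if $I=0$, and $\kappa\to+\infty$ if $I<0$. This proves Claim 6, and with it Proposition \ref{key}.\hfill$\Box$

\section{Proof of Theorem \ref{thm1}}\label{p1}

For any positive radial solution $u$, the function $-u_{r}>0$ is a zero mode of $L_{u}$ in the sector of spherical harmonics of degree one. Hence $L_{u}$ is nonnegative in this sector, with kernel spanned by the $\partial_{j}u$, and it is positive in the higher sectors (cf.\ \cite[Section 5.2]{AM2}). So nondegeneracy and the Morse index depend only on the radial sector. Note also that $\langle L_{u}u,u\rangle<0$.

\begin{proof}[Proof of Theorem \ref{thm1}]
Let $u$ be a ground state. Then $L_{u}\ge0$ on the tangent space of $\{\mathcal N_{\omega}=0\}$, which has codimension one. So the Morse index is one.

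Suppose that $L_{u}\phi=0$ for a radial $\phi\neq0$, normalized by $\phi(0)=1$. Then $\phi$ is the second radial eigenfunction and has exactly one zero. Proposition \ref{key} gives $I>0$.

Since $\phi/u$ is bounded, $\mathcal S_{\omega}(t(u+\varepsilon\phi))$ is smooth in $(t,\varepsilon)$ near $(1,0)$. As $\mathcal N_{\omega}'(u)\phi=\langle L_{u}u,\phi\rangle=0$, we have $\mathcal N_{\omega}(u+\varepsilon\phi)=O(\varepsilon^{2})$. So there is $t_{\varepsilon}=1+O(\varepsilon^{2})$ with $\mathcal N_{\omega}(t_{\varepsilon}(u+\varepsilon\phi))=0$. Then
\[
\mathcal S_{\omega}(t_{\varepsilon}(u+\varepsilon\phi))=\mathcal S_{\omega}(u+\varepsilon\phi)+O(\varepsilon^{4})
=\mathcal S_{\omega}(u)-\frac{2\pi}{3}I\varepsilon^{3}+O(\varepsilon^{4}).
\]
For small $\varepsilon>0$ this contradicts the minimality of $u$.
\end{proof}

\section{Proof of Theorem \ref{thm2}}\label{p2}

We use the following result of Song and Zou. It is \cite[Theorem 1.1]{SZ2} for our nonlinearity, together with the limit as $a\to\infty$ recorded before Theorem 1.3 there.

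\begin{proposition}[\cite{SZ2}]\label{SZ}
Let $1<p<3$. For each $a>0$ there is exactly one pair $(\ell(a),u_{a})$ such that $\ell(a)>0$ and $u_{a}$ is a positive radial solution of \eqref{eq} with $\omega=\ell(a)$ and $u_{a}(0)=a$. The function $\ell$ is $C^{1}$ and tends to $0$ as $a\to0$ and as $a\to\infty$. On radial functions, $L_{u_{a}}$ has at most two nonpositive eigenvalues, and it has a nontrivial kernel if and only if $\ell'(a)=0$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm2}]
Let $a_{*}$ be any critical point of $\ell$, and put $u:=u_{a_{*}}$ and $\omega:=\ell(a_{*})$. Let $\phi$ be the radial element of $\operatorname{Ker}L_{u}$ with $\phi(0)=1$. By Proposition \ref{SZ} it is the second radial eigenfunction, so it has exactly one zero $\bar r$. Proposition \ref{key} gives $\int f''(u)\phi^{3}>0$. Here and below, integrals without limits are over $\R^{3}$.

We first show that
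\begin{equation}\label{uphi}
\int u\phi<0 .
\end{equation}
Pairing $\phi$ with $L_{u}u$ and with $L_{u}(ru_{r})=2(f(u)-\omega u)$ gives
\[
4\int u^{5}\phi=-(p-1)\int u^{p}\phi,\qquad \omega\int u\phi=\frac{5-p}{4}\int u^{p}\phi .
\]
Since $\int\{u^{5}-u(\bar r)^{5-p}u^{p}\}\phi>0$, we get $\int u^{p}\phi<0$, and \eqref{uphi} follows.

Next we check that $u_{a}$ can be differentiated twice at $a_{*}$. Fix a large $R$. For $(b,k)$ near $(\lim_{r\to\infty}ru\exp(\sqrt\omega\,r),\sqrt\omega)$, consider
\[
v(r)=b-\int_{r}^{\infty}\frac{1-\exp(-2k(t-r))}{2k}\,\frac{f(Y(t))}{Y(t)}\,v(t)\,dt,\qquad Y(t):=\frac{\exp(-kt)}{t}v(t).
\]
By the contraction principle, this equation has a unique solution close to the positive constant $b$ in the space of bounded continuous functions on $[R,\infty)$. The solution is smooth in $(b,k)$, and $Y$ solves the radial equation with frequency $k^{2}$.

Match the value and the derivative of $Y$ at $R$ with those of the regular solution of height $a$ and frequency $k^{2}$. A null vector $(b',k')$ of the Jacobian with respect to $(b,k)$ would give an exponentially decaying radial function $\chi$ with $L_{u}\chi=-2kk'u$ and $\chi(0)=0$. By \eqref{uphi} we get $k'=0$, and then $\chi=0$ and $b'=0$. So the implicit function theorem yields a smooth curve of positive solutions parametrized by $a$. By uniqueness it is $(\ell(a),u_{a})$. The construction also gives $|\partial_{a}^{j}u_{a}|\le C_{j}(1+r)^{j}u_{a}$ near $a_{*}$.

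At $a_{*}$ we thus have $\partial_{a}u_{a}=\phi$ and $L_{u}\partial_{a}^{2}u_{a}+\ell''(a_{*})u=f''(u)\phi^{2}$. Pairing with $\phi$, we obtain
\[
\ell''(a_{*})=\frac{\int f''(u)\phi^{3}}{\int u\phi}<0 .
\]
Hence every critical point of $\ell$ is a strict local maximum, and so there is at most one. Since $\ell>0$ tends to $0$ at both ends, there is exactly one. With $\omega_{*}:=\ell(a_{*})$, the statements on the number of solutions and on their degeneracy follow from Proposition \ref{SZ}.

The potential $\ell(a)-f'(u_{a})$ is continuous in $a$ with values in $L^{\infty}$, and it is $C^{1}$ near $a_{*}$. So the Morse index is constant on $(0,a_{*})$ and on $(a_{*},\infty)$. At $a_{*}$ the second radial eigenvalue is zero, and its derivative in $a$ is $-\int f''(u)\phi^{3}/\int\phi^{2}<0$. The Morse index is therefore one for $a\le a_{*}$ and two for $a>a_{*}$. This proves (i)--(iii).

Finally, a ground state has Morse index one and is nondegenerate by Theorem \ref{thm1}. It is thus $u_{a}$ for some $a<a_{*}$, which proves (iv).
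\end{proof}

\end{document}
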